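\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\one{{\mathbf 1}}

\begin{document}

\title{A Direct Proof of the Height Formula for Local Maxima of Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a smooth, possibly non-stationary, Gaussian random field. Cheng and Schwartzman found the limiting distribution of $f(t_0)$ given that $f$ has a local maximum in a window shrinking to $t_0$. We prove their formula by Gaussian regression, a rescaling and dominated convergence, with no use of the Kac--Rice formula or of factorial moments. The argument requires only $C^2$ sample paths and non-degeneracy at the point $t_0$, so their H\"older condition and their two-point condition can both be dropped. The formulae for the overshoot distribution and for fields on Riemannian manifolds follow from the same limit.
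\end{abstract}

\section{Introduction}

To decide whether a peak observed in smooth noise is significant, one needs to know how high the peaks of the noise itself tend to be [cf.\ Schwartzman et al.\ (2011)]. Let $\{f(t):t\in T\}$ be a smooth Gaussian random field on $T\subset\R^N$ and let $t_0$ be an interior point of $T$. A peak falls exactly at $t_0$ with probability zero, so one conditions on a peak in a small window. With $U=(-1/2,1/2)^N$, put
\begin{equation}\label{Eq:event}
A_\ep=\{f \text{ has a local maximum in } t_0+\ep U\}.
\end{equation}
The \emph{height distribution} and the \emph{overshoot distribution} of a local maximum are
\begin{equation}\label{Eq:def}
\begin{split}
F_{t_0}(u)&=\lim_{\ep\to0}\P\{f(t_0)>u \mid A_\ep\},\qquad u\in\R,\\
\bar F_{t_0}(u,v)&=\lim_{\ep\to0}\P\{f(t_0)>u+v \mid A_\ep,\ f(t_0)>v\},\qquad u>0,\ v\in\R.
\end{split}
\end{equation}

The stationary case was studied by Cram\'er and Leadbetter (1967) on the line, and by Belyaev (1967) and Lindgren (1972) in higher dimensions. Cheng and Schwartzman (2015, Theorem 2.1) removed stationarity. They showed that $F_{t_0}$ is the tail of the law of $f(t_0)$ given $\nabla f(t_0)=0$, restricted to negative definite Hessians and reweighted by $|\det\nabla^2f(t_0)|$.

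Their proof passes from probabilities to expected numbers of local maxima, and has three parts. The first is a bound $o(\ep^N)$ for the second factorial moment of the number of critical points in the window. It comes from the two-point Kac--Rice formula and an analysis of its singularity on the diagonal, following Piterbarg (1996). The second part applies the Kac--Rice formula to the field conditioned on $f(t_0)$, in order to replace $f(t_0)$ by the height of the nearby maximum. The third evaluates the expected numbers, again by the Kac--Rice formula. The most recent treatments known to us, Cheng et al.\ (2026, Propositions 2.5 and 2.7) and Davenport (2026, Lemma 2.5), extend the result to other functionals and invoke the same factorial moment bound; the latter observes that two-point non-degeneracy is needed only near $t_0$. The Kac--Rice formula itself is now available under very weak hypotheses [cf.\ Armentano et al.\ (2023)], but it gives an expected number, which must still be compared with $\P(A_\ep)$.

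In this paper we compute $\P(A_\ep)$ without counting anything, and none of the three parts is needed. Write the gradient at $t_0$ as $\ep z$ and hold fixed the part of the field that is independent of it. After magnification, the field in the window is close to a quadratic $\langle z,s\rangle+\frac12\langle s,Hs\rangle$, $s\in U$. This quadratic has a non-degenerate maximum in $U$ exactly when $H$ is negative definite and $z\in -HU$. The set $-HU$ has volume $|\det H|$, which is the weight in the formula.

The picture behind this argument is classical. In one dimension, finding the probability of a crossing in a short interval from the range of initial values that produce it goes back to Rice (1945), and it underlies the horizontal window conditioning of Kac and Slepian (1959). Its multidimensional version is the usual informal explanation of the determinant in the Kac--Rice formula. The regression we use is the one found in Slepian models [cf.\ Lindgren (1972) and Aza\"is and Wschebor (2009)]. Our contribution is to show that this picture gives a short and complete proof in every dimension, through the deterministic Lemma \ref{Lem:window}. Apart from calculus and elementary Gaussian facts, the only input is Fernique's theorem on the integrability of Gaussian suprema.

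Section \ref{Sec:Euclidean} states the results in Euclidean space and Section \ref{Sec:manifolds} states them on manifolds. All proofs are in Section \ref{Sec:proofs}, where the main theorem takes up Lemma \ref{Lem:window} and the proof that follows it.

\section{Gaussian Random Fields on Euclidean Space}\label{Sec:Euclidean}

\subsection{Height and Overshoot Distributions}

We write $|U|$ for Lebesgue measure and $\|\cdot\|$ for the Euclidean or operator norm. For a symmetric matrix, $H\prec0$ means that $H$ is negative definite, that is, has index $N$. The field $f$ need not be centered or have constant variance. Our conditions are as follows.
\begin{itemize}
\item[({\bf A}1).] On some fixed neighborhood of $t_0$, $f$ is almost surely of class $C^2$.
\item[({\bf A}2).] The Gaussian vector $(f(t_0),\nabla f(t_0))$ is non-degenerate.
\end{itemize}
Let $p$ be the density of $\nabla f(t_0)$, and for $-\infty\le u<\infty$ set
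\begin{equation}\label{Eq:m}
m(u)=\E\big\{|\det\nabla^2f(t_0)|\,\one_{\{f(t_0)>u\}}\one_{\{\nabla^2f(t_0)\prec0\}}\,\big|\,\nabla f(t_0)=0\big\}.
\end{equation}
As usual, conditioning on a Gaussian vector is defined by regression. A local maximum may be understood either in the ordinary sense or as a critical point with negative definite Hessian; the proofs cover both readings.

\begin{theorem}\label{Thm:main}
Let $f$ be a Gaussian random field satisfying $({\bf A}1)$ and $({\bf A}2)$. In \eqref{Eq:event}, let $U$ be any non-empty bounded open set with $|\partial U|=0$. Then for $-\infty\le u<\infty$,
\begin{equation}\label{Eq:main}
\lim_{\ep\to0}\ep^{-N}\,\P\{f(t_0)>u,\ A_\ep\}=|U|\,p(0)\,m(u).
\end{equation}
Hence the limits in \eqref{Eq:def} exist and are given by
\begin{equation}\label{Eq:ratios}
F_{t_0}(u)=\frac{m(u)}{m(-\infty)},\qquad \bar F_{t_0}(u,v)=\frac{m(u+v)}{m(v)},
\end{equation}
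whenever the respective denominator is not zero. If $(f(t_0),\nabla f(t_0),f_{ij}(t_0),\,i\le j)$ is non-degenerate, where $f_{ij}$ are the second derivatives, then the denominators are never zero.
\end{theorem}

\begin{remark}\label{Rem:CS}
Cheng and Schwartzman (2015) assume that $f\in C^2(T)$ with second derivatives that are locally H\"older in mean square (their condition ({\bf C}1)), and that the values and the first and second derivatives of $f$ at any two distinct points are jointly non-degenerate (their condition ({\bf C}2)). These imply ({\bf A}1), ({\bf A}2) and the hypothesis in the last sentence of Theorem \ref{Thm:main}. Thus \eqref{Eq:ratios} contains their Theorems 2.1 and 2.2 in full.
\end{remark}

\subsection{High Thresholds}

Their approximations for large $v$ (Theorem 2.3 and Corollary 2.4 of that paper) also remain true under the weaker conditions. Let $\phi$ be the standard normal density and let
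\[
P(x)=(-1)^N\,\E\{\det\nabla^2f(t_0)\mid f(t_0)=x,\ \nabla f(t_0)=0\}.
\]

\begin{corollary}\label{Cor:high}
Let $f$ be a centered, unit-variance Gaussian random field satisfying $({\bf A}1)$ and $({\bf A}2)$. Then $m(v)>0$ for all $v$. Moreover, there is $\alpha>0$ such that as $v\to\infty$, uniformly in $u>0$,
\[
\bar F_{t_0}(u,v)=\frac{\int_{u+v}^\infty\phi(x)P(x)\,dx}{\int_v^\infty\phi(x)P(x)\,dx}\big(1+o(e^{-\alpha v^2})\big)
=\frac{(u+v)^{N-1}\phi(u+v)}{v^{N-1}\phi(v)}\big(1+O(v^{-2})\big).
\]
\end{corollary}

\section{Gaussian Random Fields on Manifolds}\label{Sec:manifolds}

Let $M$ be an $N$-dimensional $C^3$ manifold with a $C^1$ Riemannian metric and distance $d$, and let $t_0$ be an interior point. We express the Riemannian gradient and Hessian at $t_0$ in an orthonormal basis of the tangent space. The event $A_\ep$ now means that $f$ has a local maximum in the geodesic ball $B_{t_0}(\ep)=\{t:d(t_0,t)\le\ep\}$.

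\begin{theorem}\label{Thm:manifold}
Let $f$ be a Gaussian random field on $M$ satisfying $({\bf A}1)$ and $({\bf A}2)$. Then the conclusions of Theorem \ref{Thm:main} hold, with $|U|$ replaced by the volume of the unit ball of $\R^N$. If $f$ is centered and has unit variance, the conclusions of Corollary \ref{Cor:high} hold as well.
\end{theorem}

This contains Theorem 3.1 of Cheng and Schwartzman (2015). Their explicit formulae for isotropic fields come from evaluating \eqref{Eq:m} with random matrix theory, a separate computation that we do not repeat.

\begin{example}
The random plane wave on $\R^2$ and the random spherical harmonics of positive degree on $\mathbb S^2$ satisfy $\Delta f=-cf$ for a constant $c$. So $f(t_0)$ is a linear function of the Hessian, and ({\bf C}2) fails. These fields are smooth and centered, with unit variance and non-degenerate gradient, so the results above apply to them.
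\end{example}

\section{Proofs and Auxiliary Results}\label{Sec:proofs}

\subsection{Proofs for Section \ref{Sec:Euclidean}}

Take $t_0=0$, and fix a closed ball $D$ centered at $0$ inside the neighborhood in ({\bf A}1). Let $r=\sup_{s\in U}\|s\|$. Throughout, $\ep$ is small enough that $\ep r$ is less than the radius of $D$. The following lemma involves no randomness.

\begin{lemma}\label{Lem:window}
Let $h,a_1,\dots,a_N\in C^2(D)$ satisfy $\nabla h(0)=0$ and $\partial_ia_j(0)=\delta_{ij}$. Put $a=(a_1,\dots,a_N)$, $H=\nabla^2h(0)$, $K=\max_D\|\nabla^2h\|$ and
\[
Z_\ep=\{z\in\R^N:\ h+\ep\langle z,a\rangle \text{ has a local maximum in } \ep U\}.
\]
\begin{itemize}
\item[(i)] There is $\ep_0>0$, not depending on $h$, such that $Z_\ep\subset\{\|z\|\le 2rK\}$ for $\ep<\ep_0$.
\item[(ii)] For almost every $z$, $\one_{Z_\ep}(z)\to\one_{\{H\prec0\}}\one_{-HU}(z)$ as $\ep\to0$.
\end{itemize}
\end{lemma}

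\begin{proof}
Fix $z$, and for $\|s\|\le r$ define
\[
q_\ep(s)=\ep^{-2}\big[h(\ep s)-h(0)+\ep\langle z,a(\ep s)-a(0)\rangle\big].
\]
Then $z\in Z_\ep$ if and only if $q_\ep$ has a local maximum in $U$, and
\begin{equation}\label{Eq:q}
q_\ep(0)=0,\qquad \nabla q_\ep(0)=z,\qquad \nabla^2q_\ep(s)=\nabla^2h(\ep s)+\ep\sum_{j=1}^Nz_j\nabla^2a_j(\ep s).
\end{equation}

(i) Let $L=\sum_j\max_D\|\nabla^2a_j\|$. If $\nabla q_\ep$ vanishes somewhere in $U$, then \eqref{Eq:q} and the mean value inequality give $\|z\|\le r(K+\ep L\|z\|)$. Hence $\|z\|\le2rK$ as soon as $\ep rL\le1/2$.

(ii) By \eqref{Eq:q}, $\nabla^2q_\ep\to H$ uniformly. Integrating twice from $0$, we see that $q_\ep$ and its first two derivatives converge uniformly to those of
\[
q(s)=\langle z,s\rangle+\tfrac12\langle s,Hs\rangle.
\]
We discard a null set of $z$: the range of $H$ if $H$ is singular, and $-H(\partial U)$ otherwise.

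Suppose that $z\in Z_\ep$ along a sequence $\ep\to0$. The corresponding local maxima of $q_\ep$ have a limit point $s\in\overline U$. Passing to the limit in the first and second order conditions shows that $z+Hs=0$ and that $H$ is negative semidefinite. Since $z$ was not discarded, $H$ is invertible and $s\notin\partial U$. Thus $H\prec0$ and $z\in-HU$.

Conversely, suppose that $H\prec0$ and $z=-Hs$ with $s\in U$. Then $s$ is the strict global maximum of $q$, so $q(s)>\max_{\partial U}q$. For all small $\ep$, the same inequality holds for $q_\ep$, and $\nabla^2q_\ep\prec0$ on $\overline U$. The maximum of $q_\ep$ over $\overline U$ is then attained in $U$, at a point with negative definite Hessian. Thus $z\in Z_\ep$ for all small $\ep$.
\end{proof}

We use the theorem of Fernique (1970) in the following form: \emph{if a countable family of jointly Gaussian variables is almost surely bounded, then the supremum of their absolute values has finite moments of all orders.} (Centering is immaterial: the means are medians, so they are bounded.) Applied to the derivatives of $f$ of order at most two on a countable dense subset of $D$, it shows that $\|f\|_{C^2(D)}$ has finite moments of all orders.

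\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $\xi=\nabla f(0)$ and $\La={\rm Cov}(\xi)$, and regress $f$ on $\xi$:
\begin{equation}\label{Eq:regression}
f(t)=h(t)+\langle\xi,a(t)\rangle,\qquad a(t)=\La^{-1}\E\{(\xi-\E\xi)f(t)\}.
\end{equation}
The Gaussian field $h$ is uncorrelated with $\xi$, hence independent of it, and its law is that of $f$ given $\xi=0$. By Fernique's theorem we may differentiate twice under the expectation in \eqref{Eq:regression}. So $a$ is $C^2$ on $D$ and $\partial_ia_j(0)=\delta_{ij}$. It follows that $h\in C^2(D)$ and $\nabla h(0)=0$ almost surely. Thus Lemma \ref{Lem:window} applies to almost every path of $h$, with a non-random $\ep_0$. Also $\E K^N<\infty$, because $K$ is at most a constant times $\|f\|_{C^2(D)}$.

Conditioning on $h$ and substituting $\xi=\ep z$, we obtain\footnote{Measurability causes no difficulty. The functions with a local maximum in a given compact set form a countable union of closed subsets of $C^2(D)$: require maximality within distance $1/k$, or under the second reading a Hessian at most $-I/k$, for $k=1,2,\dots$. An open window is a countable union of compact sets.}
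\[
\ep^{-N}\,\P\{f(0)>u,\ A_\ep\}=\E\int_{\R^N}\one_{Z_\ep}(z)\,\one_{\{h(0)+\ep\langle z,a(0)\rangle>u\}}\,p(\ep z)\,dz.
\]
By Lemma \ref{Lem:window}(i), for $\ep<\ep_0$ the integrand is at most $(\max p)\one_{\{\|z\|\le2rK\}}$. This is integrable for $\P\otimes dz$ since $\E K^N<\infty$. By ({\bf A}2), $h(0)$ has positive variance, so $h(0)\ne u$ almost surely. Lemma \ref{Lem:window}(ii) and dominated convergence now show that the limit is
\[
p(0)\,\E\Big\{\one_{\{h(0)>u\}}\one_{\{H\prec0\}}\int_{-HU}dz\Big\}
=|U|\,p(0)\,\E\big\{|\det H|\,\one_{\{h(0)>u\}}\one_{\{H\prec0\}}\big\}.
\]
The last expectation is $m(u)$. This proves \eqref{Eq:main}, and \eqref{Eq:ratios} follows by division.

Finally, if $(f(0),\nabla f(0),f_{ij}(0),\,i\le j)$ is non-degenerate, then so is $(h(0),H_{ij},\,i\le j)$. Its density is then positive everywhere, and $m(u)>0$ for every $u$.
\end{proof}

The passage from \eqref{Eq:ratios} to high thresholds follows the computation of Cheng and Schwartzman (2015). We include it to show that ({\bf A}1) and ({\bf A}2) suffice.

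\begin{proof}[Proof of Corollary \ref{Cor:high}]
Differentiating $\E f(t)^2=1$ twice gives $\E\{f(0)\xi\}=0$ and $\E\{f(0)\nabla^2f(0)\}=-\La$. Hence $h(0)=f(0)$ is standard normal and $\E\{h(0)H\}=-\La$. So $W=H+h(0)\La$ is a centered Gaussian matrix independent of $h(0)$, and
\[
P(x)=\E\det(x\La-W),\qquad m(v)=\int_v^\infty\phi(x)\,G(x)\,dx,
\]
where $G(x)=\E\{\det(x\La-W)\one_{\{W-x\La\prec0\}}\}\ge0$. The coefficient of $x^{N-1}$ in $\det(x\La-W)$ is linear in $W$ and has mean zero. Therefore
\[
P(x)=(\det\La)\,x^N\big(1+O(x^{-2})\big),\qquad x\to\infty.
\]
Let $\lambda>0$ be the least eigenvalue of $\La$. Since $W-x\La\prec0$ when $\|W\|<\lambda x$, the Cauchy--Schwarz inequality gives
\[
|G(x)-P(x)|\le Cx^N\,\P\{\|W\|\ge\lambda x\}^{1/2},\qquad x\ge1,
\]
for a constant $C$. As $\|W\|$ has a Gaussian tail, $G(x)=P(x)(1+O(e^{-cx^2}))$ for some $c>0$. In particular $G(x)>0$ for large $x$, so $m(v)>0$ for all $v$. Integrating, and using integration by parts for the second equality, we get
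\[
m(v)=\big(1+O(e^{-cv^2})\big)\int_v^\infty\phi(x)P(x)\,dx=(\det\La)\,v^{N-1}\phi(v)\big(1+O(v^{-2})\big).
\]
Apply this at $v$ and at $u+v$ in \eqref{Eq:ratios}, and take $0<\alpha<c$.
\end{proof}

\subsection{Proofs for Section \ref{Sec:manifolds}}

\begin{proof}[Proof of Theorem \ref{Thm:manifold}]
Choose a chart that sends $t_0$ to $0$ and whose coordinate vectors at $t_0$ are the given orthonormal basis. At $t_0$ the Riemannian gradient equals the coordinate gradient, and the Riemannian Hessian has entries $\partial_i\partial_jf-\sum_k\Gamma_{ij}^k\partial_kf$. The two Hessians agree when $\nabla f(t_0)=0$. Hence $p$, $m$, $P$ and the non-degeneracy conditions are the same on $M$ as in the chart. Local maxima do not depend on the chart either.

The metric tensor is continuous and equals the identity at $0$, so $d(t_0,t)/\|t\|\to1$ as $t\to0$. Let $B$ be the open unit ball of $\R^N$ and fix $\theta\in(0,1)$. For all small $\ep$,
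\[
\ep(1-\theta)B\ \subset\ B_{t_0}(\ep)\ \subset\ \ep(1+\theta)B.
\]
The event that a window contains a local maximum increases with the window. By \eqref{Eq:main} with $U=(1\pm\theta)B$, the lower and upper limits of $\ep^{-N}\P\{f(t_0)>u,\ A_\ep\}$ therefore lie between $(1-\theta)^N|B|\,p(0)\,m(u)$ and $(1+\theta)^N|B|\,p(0)\,m(u)$. Letting $\theta\to0$ gives \eqref{Eq:main} on $M$, and hence \eqref{Eq:ratios}. The remaining assertions concern only $m$ and $P$, and have been proved in the chart.
\end{proof}

\end{document}
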